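\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\E{\mathbf E}
\def\P{\mathbf P}
\def\N{\mathcal N}
\def\e{\varepsilon}
\def\sd{{\rm sd}}
\def\reg{{\rm reg}}
\def\seq{{\rm seq}}

\title{Minimax testing and estimation in linear regression:\\ a reduction to the Gaussian sequence model under four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tests and estimators of functionals in linear regression with $n$ observations and a random isotropic design in $\R^p$. We assume only bounded fourth moments of the marginals of the design and a bounded conditional second moment of the noise. For any $p$, any functional, and any parameter set whose radius is small compared to the noise level, we show that the minimax quadratic risk lies between the minimax risks of the Gaussian sequence model at sample sizes $(1\pm o(1))n$. The upper bound extends to unbounded sets of $s$-sparse vectors if $s\log(ep/s)=o(n)$. In particular, the rate $\sqrt{(s/n)\log(1+\sqrt p/s)}$ of testing and of estimating the $\ell_2$-norm, the sharp detection boundary, and the exact Gaussian constant in confidence bounds all hold under these moment conditions.
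\end{abstract}

\section{Introduction}

Much of the theory of optimal testing under sparsity was first developed in the Gaussian sequence model. For that model, the sharp detection boundary is due to \cite{Ing,DJ}, and the non-asymptotic minimax rates of testing and of estimating the $\ell_2$-norm are due to \cite{CCT}. Such results have been carried over to linear regression one problem at a time. The detection boundary was studied in \cite{ITV,ACP}, and non-asymptotic bounds up to logarithmic factors were given in \cite{Ver}. Carpentier et al.\ \cite{C19} found the minimax rates for Gaussian design with fewer covariates than observations. Their sequel \cite{C22} covers the high-dimensional case for designs with independent subgaussian entries that are independent of the noise. For Gaussian design, sparsity testing is treated in \cite{CV} and the exact constant of sparse estimation in \cite{SC}. The recent work \cite{Hung} on private detection allows an unknown error distribution, at the price of polylogarithmic factors. Median-of-means methods \cite{LM} remove most distributional assumptions when the parameter itself is estimated, but they lose constant factors and do not give the faster rates of testing.

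In these works the answer for regression resembles the answer for the sequence model. The purpose of this paper is to prove a general theorem of this kind. It covers all hypotheses and all functionals at once, preserves constants, and needs only four moments.

We observe $(X,Y)$ with
\begin{equation}\label{model}
Y=X\theta+\sigma\xi ,
\end{equation}
where $\theta\in\R^p$ is unknown and $\sigma>0$ is given. Let $X_i\in\R^p$ be the $i$th row of $X$. We assume that the pairs $(X_i,\xi_i)$, $i=1,\dots,n$, are i.i.d.\ and that, for a fixed $\kappa\ge\sqrt3$,
\begin{equation}\label{A}
\E X_iX_i^T=I_p,\qquad \E\langle X_i,u\rangle^4\le\kappa^2\|u\|^4\ \ \forall u\in\R^p,\qquad \E[\xi_iX_i]=0,\qquad \E[\xi_i^2\mid X_i]\le1 .
\end{equation}
Let $\mathcal P_\theta$ be the set of all distributions of $(X,Y)$ satisfying \eqref{model} and \eqref{A}. The coordinates of $X_i$ may be dependent, the noise may be heteroscedastic and heavy-tailed, and $\theta$ need only be the best linear predictor. The number $\sigma$ is an upper bound on the noise level.

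Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or a tensor, $B_0(s)$ is the set of vectors with at most $s$ nonzero coordinates, and $(n)_j=n(n-1)\cdots(n-j+1)$. We write $\|f\|_P$ for the $L^2(P)$-norm of a statistic $f$ and $\sd_P(f)$ for its standard deviation. The letter $C$ denotes absolute constants.

The Gaussian sequence model with sample size $m>0$ consists of one observation $W$ with distribution $G_{\theta,m}=\N(\theta,\sigma^2I_p/m)$. Given $\Theta\subseteq\R^p$ and a functional $T:\Theta\to\R^d$, consider the minimax risks
\[
\mathcal R_\reg(n)=\inf_{\hat T}\sup_{\theta\in\Theta}\sup_{P\in\mathcal P_\theta}\E_P\|\hat T-T(\theta)\|^2,\qquad
\mathcal R_\seq(m)=\inf_{f}\sup_{\theta\in\Theta}\E_{G_{\theta,m}}\|f(W)-T(\theta)\|^2 .
\]
If $\Theta$ is the disjoint union of two hypotheses $\Theta_0$ and $\Theta_1$, let $\mathcal E_\reg(n)$ and $\mathcal E_\seq(m)$ be the infima, over randomized tests in the two models, of the sum of the maximal errors of the first and the second type. We say that $\Theta$ is \emph{$r$-localized} if it contains a point $\theta_0$ such that $\|\theta-\theta_0\|\le r\sigma$ for all $\theta\in\Theta$. Such a set may extend over $r\sqrt n$ standard deviations of the sequence model.

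Our main result is the following. Let $0<\eta\le1/2$ and
\begin{equation}\label{small}
r\le\min\Big(\frac{\eta^{3/2}}{10},\frac{\eta}{2\kappa}\Big),\qquad \delta_n=2\eta^{-1/2}e^{-\eta^2n/12}.
\end{equation}
Then, for all $n$ and $p$, every $r$-localized set $\Theta$ and every functional $T$,
\begin{equation}\label{main}
(1+\delta_n)^{-2}\,\mathcal R_\seq(e^{4\eta}n)\ \le\ \mathcal R_\reg(n)\ \le\ (1+\delta_n)^{2}\,\mathcal R_\seq(e^{-4\eta}n).
\end{equation}
The lower bound uses only Gaussian designs and Gaussian noise. In this sense the Gaussian regression model is least favorable in the class \eqref{A}. The upper bound holds for an arbitrary radius $r$ if $e^{4\eta}$ is replaced by a larger constant. Similar bounds hold for tests. For sparse alternatives they show that the minimax rate of testing is
\begin{equation}\label{rate}
\lambda=\sigma\min\big(1,\sqrt{\psi(n)}\big),\qquad\text{where}\quad \psi(n)=\frac sn\log\Big(1+\frac{\sqrt p}s\Big),
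\end{equation}
with no relation imposed between $n$, $p$ and $s$.

The proof starts from the fact that the mean of any statistic in the sequence model is an entire function of $\theta$. We estimate its Taylor polynomial without bias by a $U$-statistic. Estimating smooth functionals through Taylor expansions is a classical idea \cite{INK,RLTV,KL}. So are the variance formula for $U$-statistics \cite{Hoe} and the inequalities of Bhattacharyya \cite{Bh}, on which the lower bound rests. The comparison of low-degree likelihood ratios across noise models in \cite{Kun} is related in spirit. What appears to be new is to apply these tools to the mean of an \emph{arbitrary} statistic, and to observe that the variances can be compared term by term, in both directions and with essentially no loss. The construction is not a randomization, since a test may be mapped to a statistic with values outside $[0,1]$. Thus \eqref{main} is not an equivalence in the sense of Le Cam.

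\section{Upper bounds on the minimax risks}

In this section we turn a statistic of the sequence model into a statistic of the regression model. Fix $\theta_0\in\R^p$, $m>0$ and $0<\eta\le1/2$. For a real-valued $f\in L^2(G_{\theta_0,m})$, put
\[
F(\theta)=\E_{G_{\theta,m}}f(W),\qquad Z_i=X_i(Y_i-X_i^T\theta_0),\qquad J=\lfloor\eta n\rfloor,
\]
and define
\begin{equation}\label{fhat}
\hat f=\sum_{j=0}^J\frac1{j!\,(n)_j}\ \sum_{i_1,\dots,i_j\ \rm distinct}\big\langle\nabla^jF(\theta_0),\,Z_{i_1}\otimes\cdots\otimes Z_{i_j}\big\rangle .
\end{equation}
The map $f\mapsto\hat f$ is linear. For vector-valued $f$ it is applied to each coordinate. For $r>0$, set
\[
\Lambda=\Lambda(r,\eta)=e^\eta\Big(\frac{(1+\kappa r)^2}{1-\eta}+\frac{2r^2}{\eta^2}\Big).
\]
Under \eqref{small} we have $\Lambda\le e^\eta(e^{5\eta/2}+\eta/50)\le e^{4\eta}$.

\begin{theorem}\label{th1}
Let $r>0$ and $m\le n/\Lambda$. For all $\theta$ with $\|\theta-\theta_0\|\le r\sigma$, all $P\in\mathcal P_\theta$ and all $c\in\R$,
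\[
\|\hat f-c\|_P\le\|f-c\|_{G_{\theta,m}}+e^{-\eta^2n/4}\,\sd_{G_{\theta_0,m}}(f).
\]
\end{theorem}

The proof is given in Section~\ref{s:th1}. The dimension $p$ does not appear in the bound.

\begin{corollary}\label{cor1}
If $\Theta$ is $r$-localized and $m\le n/\Lambda$, then
\[
\mathcal R_\reg(n)\le(1+e^{-\eta^2n/4})^2\,\mathcal R_\seq(m),\qquad \mathcal E_\reg(n)\le32\,\mathcal E_\seq(m).
\]
\end{corollary}

Indeed, let $f$ be an estimator with maximal risk $R$. Since $\theta_0\in\Theta$, the total variance of $f$ under $G_{\theta_0,m}$ is at most $R$. The first bound follows from Theorem~\ref{th1} with $c$ equal to the coordinates of $T(\theta)$, and from Minkowski's inequality. If $f$ is a test with risk $R$ and $\theta\in\Theta_c$, $c\in\{0,1\}$, then $\|f-c\|^2_{G_{\theta,m}}\le R$. Hence $\|\hat f-c\|_P^2\le4R$, and each error of the test $\mathbf 1\{\hat f>1/2\}$ is at most $16R$.

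\begin{remark}
Suppose that $f(w)=\sum_kf_k(w_k)$, as is the case for the estimator of $\|\theta\|^2$ in \cite{CCT}. Then $\hat f$ is a linear combination of the elementary symmetric polynomials of the vectors $(Z_{1k},\dots,Z_{nk})$, $k\le p$. Given the coefficients, it is computed in $O(pn^2)$ operations. We make no computational claim for general $f$.
\end{remark}

For sparse vectors, localization can be achieved by a preliminary estimator.

\begin{theorem}\label{th2}
For every $0<\eta\le1/2$ there is $c_0>0$, depending only on $\eta$ and $\kappa$, with the following property. Let $s\log(ep/s)\le c_0n$ and $\Theta\subseteq B_0(s)$. Let $f$ be an estimator of $T$ with maximal risk $R$ on $\Theta$ in the sequence model with $m=e^{-6\eta}n$. Then there is an estimator $\hat T$ such that, for all $\theta\in\Theta$ and $P\in\mathcal P_\theta$,
\[
\E_P\big[\|\hat T-T(\theta)\|^2\,\mathbf 1_\Omega\big]\le(1+e^{-c_0n})^2R
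\]
for some event $\Omega$ with $P(\Omega)\ge1-e^{-c_0n}$.
\end{theorem}

For example, take $T(\theta)=\theta$ and $\Theta=B_0(s)$ with $s/p\to0$. Then $\mathcal R_\seq(m)=(2+o(1))\sigma^2s\log(p/s)/m$ by \cite{DJHS}. Theorem~\ref{th2} gives the same constant $2$ in regression, on an event of probability tending to one, as soon as $s\log(p/s)=o(n)$. For Gaussian design this constant was obtained in \cite{SC}.

The remainder in Theorem~\ref{th1} is exponentially small. Therefore large deviation bounds can be transferred too, although the data have only polynomial tails.

\begin{theorem}\label{th3}
Let $\kappa$ be fixed and let $s,p,t$ depend on $n$, with $s\log(ep/s)=o(t)$ and $t=o(n)$. There is an estimator $\hat\theta$ such that, for all $n$ large enough,
\[
\sup_{\theta\in B_0(s)}\sup_{P\in\mathcal P_\theta}P\Big(\|\hat\theta-\theta\|>(1+o(1))\,\sigma\sqrt{2t/n}\Big)\le e^{-t}.
\]
\end{theorem}

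Theorems~\ref{th2} and~\ref{th3} are proved in Section~\ref{s:th23}.

\begin{remark}\label{rem:mean}
The proofs of Theorems~\ref{th1}--\ref{th3} also apply to i.i.d.\ vectors $V_i$ with mean $\theta$ and covariance matrix at most $\sigma^2I_p$, with no further moment condition. One takes $Z_i=V_i-\theta_0$. For $p=1$ the Gaussian radius $\sigma\sqrt{2t/n}$ was attained by Catoni \cite{Cat}. For fixed $p\ge2$, the best radius known to us \cite{GHP} is slightly less than $\sqrt{2p/(p+1)}$ times the Gaussian one. Theorem~\ref{th3} with $s=p$ removes this factor.
\end{remark}

\section{Lower bounds on the minimax risks}

We now transfer statistics in the opposite direction. For $\|\theta-\theta_0\|<\sigma$, let $Q_\theta$ be the distribution of $(X,Y)$ when $X$ has i.i.d.\ standard Gaussian entries and $Y-X\theta$ is independent of $X$ with i.i.d.\ $\N(0,\sigma^2-\|\theta-\theta_0\|^2)$ coordinates. Then $Q_\theta\in\mathcal P_\theta$.

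\begin{theorem}\label{th4}
Let $0<\eta\le1/2$, $r\le\eta^{3/2}/10$ and $m=e^{4\eta}n$. For every statistic $h\in L^2(Q_{\theta_0})$ there is a polynomial $g$ on $\R^p$ such that, for all $\theta$ with $\|\theta-\theta_0\|\le r\sigma$ and all $c\in\R$,
\[
\|g-c\|_{G_{\theta,m}}\le\|h-c\|_{Q_\theta}+\delta_n\,\sd_{Q_{\theta_0}}(h).
\]
\end{theorem}

The proof is given in Section~\ref{s:th4}.

\begin{corollary}\label{cor2}
If $\Theta$ is $r$-localized with $r\le\eta^{3/2}/10$ and $m=e^{4\eta}n$, then
\[
\mathcal R_\reg(n)\ge(1+\delta_n)^{-2}\,\mathcal R_\seq(m),\qquad \mathcal E_\reg(n)\ge1-\delta_n-2\sqrt{1-\mathcal E_\seq(m)}.
\]
\end{corollary}

The first bound is obtained as in Corollary~\ref{cor1}, and it completes the proof of \eqref{main}. For the second, let $h$ be a test with risk $1-\e$, where $\e>\delta_n$. Letting $c\to\pm\infty$ in Theorem~\ref{th4} shows that the means of $g$ and $h$ differ by at most $\delta_n/2$. Taking $c=1/2$ gives $\|g-1/2\|_{G_{\theta,m}}\le1$. Let $\bar g$ be $g-1/2$ clipped to $[-K,K]$, with $K=1/(\e-\delta_n)$. As $|x|-K\le x^2/(4K)$, clipping changes the mean by at most $1/(4K)$. The randomized test $(\bar g+K)/(2K)$ therefore has risk at most $1-(\e-\delta_n)^2/4$ in the sequence model, which proves the bound.

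We turn to sparse alternatives. Let $\mathcal E_{s,\tau}$ denote $\mathcal E_\reg(n)$ for $\Theta_0=\{0\}$ and $\Theta_1=\{\theta\in B_0(s):\|\theta\|\ge\tau\}$. We use two facts from \cite{CCT} about the sequence model.
\begin{itemize}
\item[(a)] Some estimator of $\|\theta\|$ has quadratic risk at most $C\sigma^2\psi(m)$ on $B_0(s)$.
\item[(b)] For each $\e\in(0,1)$ there is $a'_\e>0$ such that, if $\tau\le a'_\e\sigma\sqrt{\psi(m)}$, every test of $\{0\}$ against $\{\theta\in B_0(s):\|\theta\|=\tau\}$ has risk at least $1-\e$. (The prior used for the lower bound in \cite{CCT} is supported on this sphere.)
\end{itemize}

\begin{corollary}\label{cor3}
For every $\e\in(0,1)$ there are positive $a_\e$, $A_\e$, $n_\e$, depending only on $\e$ and $\kappa$, such that the following holds for all $n\ge n_\e$ and $1\le s\le p$, with $\lambda$ defined in \eqref{rate}.
\begin{itemize}
\item[(i)] $\mathcal E_{s,A\lambda}\le\e$ if $A\ge A_\e$, and $\mathcal E_{s,A\lambda}\ge1-\e$ if $0<A\le a_\e$.
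\item[(ii)] If $s\log(ep/s)\le c_0n$, with $c_0$ as in Theorem~\ref{th2} for $\eta=1/2$, then some estimator $\hat N$ satisfies $P(|\hat N-\|\theta\||>A_\e\lambda)\le\e$ for all $\theta\in B_0(s)$ and $P\in\mathcal P_\theta$.
\end{itemize}
\end{corollary}

The proof is in Section~\ref{s:cor3}. An estimator of $\|\theta\|$ yields a test, so by (i) the rate in (ii) cannot be improved.

\begin{remark}
Suppose that the noise variance is known exactly, so that $\E\xi_i^2=1$, and that $\E\xi_i^4\le\kappa^2$. Then $Y_i^2$ has mean $\sigma^2+\|\theta\|^2$ and standard deviation at most $\kappa(\sigma+\|\theta\|)^2$. By Chebyshev's inequality, a test based on $\|Y\|^2$ has small risk when $\|\theta\|\ge A\sigma n^{-1/4}$ and $A,n$ are large. Combined with Corollary~\ref{cor3}, this gives the rate $\sigma\min(n^{-1/4},\sqrt{\psi(n)})$. It matches the lower bound of \cite{C19} for all $p$ and $s$, and for every isotropic subgaussian design to which that bound applies.
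\end{remark}

Since $\eta$ can be arbitrarily small, sharp thresholds are preserved as well. Let $p\to\infty$ and $s=\lceil p^{1-\beta}\rceil$ with $1/2<\beta<1$. Let $\Theta_0=\{0\}$, and let $\Theta_1$ consist of the vectors with exactly $s$ nonzero coordinates, each equal to $\pm\sigma\sqrt{2a\log(p)/n}$. Put $\rho(\beta)=\beta-1/2$ for $\beta\le3/4$ and $\rho(\beta)=(1-\sqrt{1-\beta})^2$ otherwise. It is known \cite{Ing,DJ,IS} that $\mathcal E_\seq(n)$ tends to $0$ if $a>\rho(\beta)$ and to $1$ if $a<\rho(\beta)$. Replacing $n$ by $e^{\pm4\eta}n$ in $\mathcal E_\seq$ amounts to replacing $a$ by $e^{\pm4\eta}a$. Moreover, $\Theta$ is $r$-localized with $r^2=2as\log(p)/n$. Corollaries~\ref{cor1} and~\ref{cor2} thus give the next result, which extends the boundary of \cite{ITV} to the whole class \eqref{A}.

\begin{corollary}
In this setting, let $s\log p=o(n)$. Then $\mathcal E_\reg(n)\to0$ if $a>\rho(\beta)$, and $\mathcal E_\reg(n)\to1$ if $a<\rho(\beta)$.
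\end{corollary}

\begin{remark}
A design with known invertible second moment matrix $\Sigma$ reduces to \eqref{A} by whitening. The sequence model is then $\N(\theta,\sigma^2\Sigma^{-1}/m)$, and radii are measured in the norm $\|\Sigma^{1/2}\cdot\|$. Knowledge of $\Sigma$ cannot be dropped in general: without it, the signal strength cannot be estimated consistently when $p\ge n^{1+\zeta}$, $\zeta>0$ \cite{VG}. Some form of localization is also necessary, since $\mathcal R_\reg(n)=\infty$ for $\Theta=\R^p$, $T(\theta)=\theta$ and $p>n$.
\end{remark}

\section{APPENDIX}

We assume throughout that $\sigma=1$. In the proofs of Theorems~\ref{th1} and~\ref{th4} we also take $\theta_0=0$. This amounts to replacing $Y$ by $(Y-X\theta_0)/\sigma$ and $\theta$ by $(\theta-\theta_0)/\sigma$.

\subsection{Preliminary lemmas for the proof of Theorem~\ref{th1}}

For a function $F$ that is analytic near $\theta$, define
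\[
\|F\|_{\theta,m}^2=\sum_{j\ge0}\frac{\|\nabla^jF(\theta)\|^2}{j!\,m^j}.
\]
This quantity is nonincreasing in $m$. Let $H_j(w)$ be the Hermite tensor of order $j$ of a standard Gaussian vector $w$. Recall \cite{Jan} that the spaces of variables $\langle S,H_j\rangle$, called Wiener chaoses, are mutually orthogonal and span $L^2$. Moreover $\E\langle S,H_j\rangle^2\le j!\|S\|^2$, with equality for symmetric $S$.

\begin{lemma}\label{l1}
If $f\in L^2(G_{\theta,m})$, then $F(\vartheta)=\E_{G_{\vartheta,m}}f$ is an entire function and $\|f\|_{G_{\theta,m}}=\|F\|_{\theta,m}$. Every polynomial $F$ is obtained in this way from a polynomial $f$.
\end{lemma}

\begin{proof}
With $w=\sqrt m(W-\theta)$, we have $dG_{\theta+u,m}/dG_{\theta,m}=\sum_jm^{j/2}\langle u^{\otimes j},H_j(w)\rangle/j!$ in $L^2(G_{\theta,m})$ for every $u$. Hence $F$ is entire and $\nabla^jF(\theta)=m^{j/2}\E[fH_j(w)]$. The claimed equality is Parseval's identity. For the last assertion, take $f=\sum_j\langle\nabla^jF(0),H_j(\sqrt mW)\rangle/(j!\,m^{j/2})$.
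\end{proof}

\begin{lemma}\label{l2}
Let $Z_1,\dots,Z_n$ be i.i.d.\ with mean $\theta$ and covariance matrix $\Gamma\preceq v^2I_p$. Let $F$ be a polynomial of degree at most $J<n$, and let $U_F$ be the right hand side of \eqref{fhat} with $\theta_0=0$. Then $\E U_F^2\le\|F\|^2_{\theta,(n-J)/v^2}$.
\end{lemma}

\begin{proof}
As a function of $(Z_1,\dots,Z_n)$, the statistic $U_F$ is symmetric, affine in each argument, and equal to $F(z)$ when all arguments equal $z$. By polarization, these three properties determine it. They are shared by the analogous expansion around $\theta$, so that
\[
U_F=\sum_{j=0}^J\frac1{(n)_j}\sum_{i_1<\dots<i_j}\big\langle\nabla^jF(\theta),(Z_{i_1}-\theta)\otimes\cdots\otimes(Z_{i_j}-\theta)\big\rangle .
\]
Terms with different index sets are orthogonal. Each inner product has second moment $\langle\nabla^jF(\theta),\Gamma^{\otimes j}\nabla^jF(\theta)\rangle\le v^{2j}\|\nabla^jF(\theta)\|^2$. Therefore
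\[
\E U_F^2\le\sum_{j=0}^J\binom nj\frac{v^{2j}\|\nabla^jF(\theta)\|^2}{(n)_j^2}=\sum_{j=0}^J\frac{v^{2j}\|\nabla^jF(\theta)\|^2}{j!\,(n)_j},
\]
and it remains to use $(n)_j\ge(n-J)^j$.
\end{proof}

\begin{lemma}\label{l3}
Let $F$ be entire, $\|\theta\|\le r$, and let the positive numbers $m_1,m_2,\mu$ satisfy $1/m_1=1/m_2+1/\mu$. Then $\|F\|^2_{\theta,m_2}\le e^{\mu r^2}\|F\|^2_{0,m_1}$.
\end{lemma}

\begin{proof}
Put $a_l=\|\nabla^lF(0)\|$. By Taylor's formula and the Cauchy--Schwarz inequality,
\[
\|\nabla^jF(\theta)\|^2\le\Big(\sum_k\frac{a_{j+k}r^k}{k!}\Big)^2\le e^{\mu r^2}\sum_k\frac{a_{j+k}^2}{k!\,\mu^k}.
\]
Divide by $j!\,m_2^j$ and sum over $j$. By the binomial formula, the result is $e^{\mu r^2}\sum_la_l^2(1/m_2+1/\mu)^l/l!$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{s:th1}

By \eqref{A}, the vector $Z_i=X_iX_i^T\theta+X_i\xi_i$ has mean $\theta$. For every unit vector $u$,
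\[
\|\langle u,Z_i\rangle\|_P\le\|\langle u,X_i\rangle\langle\theta,X_i\rangle\|_P+\|\langle u,X_i\rangle\xi_i\|_P\le\kappa r+1 .
\]
So Lemma~\ref{l2} applies with $v=1+\kappa r$. Define
\[
m_2=\frac{(1-\eta)n}{v^2},\qquad \mu=\frac{\eta^2n}{2r^2},\qquad\frac1{m_1}=\frac1{m_2}+\frac1\mu=\frac{e^{-\eta}\Lambda}n .
\]
Then $m\le e^{-\eta}m_1\le m_2\le(n-J)/v^2$. Let $F_J$ be the Taylor polynomial of $F$ of degree $J$ at $0$. Since $\hat f-c=U_{F_J-c}$, Lemma~\ref{l2} gives
\[
\|\hat f-c\|_P\le\|F_J-c\|_{\theta,m_2}\le\|F-c\|_{\theta,m}+\|F-F_J\|_{\theta,m_2}.
\]
We may assume that $f\in L^2(G_{\theta,m})$. The first term is then $\|f-c\|_{G_{\theta,m}}$ by Lemma~\ref{l1}. For the second term we use Lemma~\ref{l3}, the inequality $J+1\ge\eta n$, and Lemma~\ref{l1} at the origin:
\[
\|F-F_J\|^2_{\theta,m_2}\le e^{\mu r^2}\sum_{l>J}\frac{\|\nabla^lF(0)\|^2}{l!\,m_1^l}\le e^{\eta^2n/2-\eta(J+1)}\sum_{l\ge1}\frac{\|\nabla^lF(0)\|^2}{l!\,m^l}\le e^{-\eta^2n/2}\,\sd^2_{G_{0,m}}(f).
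\]
This proves the theorem.\qed

\subsection{Proofs of Theorems~\ref{th2} and~\ref{th3}}\label{s:th23}

Put $L=s\log(ep/s)$. The preliminary estimator is a standard median-of-means construction, cf.\ \cite{LM,Dep}.

\begin{lemma}\label{l4}
Let $\Theta\subseteq B_0(s)$, $t\ge1$ and $n\ge C\kappa^2(L+t)$. There is an estimator $\theta_0$ with values in a countable subset of $\Theta$ such that, for all $\theta\in\Theta$ and $P\in\mathcal P_\theta$,
\[
P\big(\|\theta_0-\theta\|\le C\sqrt{(L+t)/n}\big)\ge1-e^{-t}.
\]
\end{lemma}

\begin{proof}
Form $K=\lceil C(L+t)\rceil$ disjoint blocks of $q=\lfloor n/K\rfloor\ge100\kappa^2$ rows. For a block $b$, let $a_b$ and $M_b$ be the averages of $X_i\xi_i$ and of $X_iX_i^T$ over $b$. Given a unit vector $u\in B_0(2s)$, call $b$ bad if $|\langle u,a_b\rangle|>5/\sqrt q$ or $u^TM_bu<1/2$. By Chebyshev's inequality this has probability at most $2/25$.

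For a fixed support of $u$, these events are defined by three polynomial inequalities of degree at most two in at most $2s$ variables. By Warren's bound on sign patterns \cite{War} and a count of the supports, they form a class of VC dimension at most $CL$. The VC inequality \cite{Vers} and the bounded differences inequality now show that, with probability at least $1-e^{-t}$, there are at most $K/5$ bad blocks for every such $u$. We work on this event.

The average of $X_i(Y_i-X_i^T\vartheta)$ over $b$ is observable and equals $a_b+M_b(\theta-\vartheta)$. Enumerate a countable dense subset of $\Theta$. Let $\theta_0$ be its first element $\vartheta$ such that, for every unit $u\in B_0(2s)$,
\[
|\langle u,a_b+M_b(\theta-\vartheta)\rangle|\le6/\sqrt q\quad\text{for at least $4K/5$ blocks.}
\]
All points close enough to $\theta$ qualify. (If no element qualifies, take the first one.) For $\theta_0\ne\theta$ and $u=(\theta-\theta_0)/\|\theta-\theta_0\|$, some block satisfies this inequality and is not bad. It follows that $\|\theta-\theta_0\|/2\le11/\sqrt q$.
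\end{proof}

In the setting of Remark~\ref{rem:mean}, the same proof works with $M_b=I_p$ and with $a_b$ equal to the block average of $V_i-\theta$.

\begin{proof}[Proof of Theorem~\ref{th2}]
Apply Lemma~\ref{l4} to the first $\lfloor\eta n\rfloor$ rows with $t=c_0n$. Note that $c_0n\ge L\ge1$. Let $r$ be the largest number allowed by \eqref{small}, and let $\Omega=\{\|\theta_0-\theta\|\le r\}$. If $c_0$ is small enough, then $P(\Omega)\ge1-e^{-c_0n}$.

Let $\hat T$ be the statistic \eqref{fhat} centered at $\theta_0$ and computed from the remaining $n'\ge e^{-2\eta}n$ rows. We have $m\le e^{-4\eta}n'\le n'/\Lambda$. Since $\theta_0\in\Theta$, the total variance of $f$ under $G_{\theta_0,m}$ is at most $R$. Apply Theorem~\ref{th1} conditionally on the first rows. On $\Omega$, the conditional risk of $\hat T$ is at most $(1+e^{-\eta^2n'/4})^2R\le(1+e^{-c_0n})^2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
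Fix $0<\eta\le1/2$ and let $n$ be large. By Lemma~\ref{l4}, the first $\lfloor\eta n\rfloor$ rows give $\theta_0\in B_0(s)$ such that $\|\theta_0-\theta\|\le r=C\sqrt{t/(\eta n)}$ with probability at least $1-e^{-2t}$. We condition on these rows and assume that this bound holds. Then $\theta$ belongs to the convex set
\[
\mathcal K=\theta_0+{\rm conv}\{u\in B_0(2s):\|u\|\le r\},
\]
whose Gaussian width is $w\le Cr\sqrt L$. Put $\epsilon=\eta\sqrt{t/n}$. By Sudakov's inequality \cite{Vers}, $\mathcal K$ has an $\epsilon$-net $\mathcal A$ with $\log|\mathcal A|\le Cw^2/\epsilon^2=o(t)$.

Consider the sequence model with $m=e^{-6\eta}n$, and let $\Pi$ be the projection onto $\mathcal K$. From $\|\Pi W-\theta\|^2\le\langle\Pi W-\theta,W-\theta\rangle$ we get $\E\|\Pi W-\theta\|^2\le w/\sqrt m\le\epsilon^2$. Let $a(W)$ be the point of $\mathcal A$ nearest to $\Pi W$, and put
\[
t'=(1+\eta)t,\qquad \varrho=2\epsilon+\sqrt{2t'/m}.
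\]
Since $\Pi$ is a contraction, Gaussian concentration yields $G_{\theta,m}(\|a(W)-\theta\|>\varrho)\le e^{-t'}$.

For $a\in\mathcal A$, let $f_a=\mathbf 1\{a(W)=a\}$ and compute $\hat f_a$ from the remaining $n'$ rows. Let $\hat\theta$ be a maximizer of $\hat f_a$ over $a\in\mathcal A$. Call $a$ good if $\|a-\theta\|\le\varrho$. As $t=o(n)$, condition \eqref{small} holds and $e^{-\eta^2n'/4}\le e^{-t'/2}$. Theorem~\ref{th1} and linearity give
\[
\Big\|\sum_{a\ \rm good}\hat f_a-1\Big\|_P\le2e^{-t'/2},\qquad\text{and}\qquad\|\hat f_a\|_P\le2e^{-t'/2}\ \text{ if $a$ is not good.}
\]
By Markov's inequality, outside an event of probability $32|\mathcal A|^3e^{-t'}$, the sum over good $a$ is at least $1/2$, while $|\hat f_a|<1/(2|\mathcal A|)$ for all other $a$. In that case $\hat\theta$ is good. The total probability of failure is at most $e^{-2t}+32|\mathcal A|^3e^{-t'}\le e^{-t}$, and $\varrho\le(1+C\eta)\sqrt{2t/n}$. It remains to let $\eta$ tend to $0$ slowly.
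\end{proof}

\subsection{A preliminary lemma for the proof of Theorem~\ref{th4}}

Put $b_0=1$ and $b_j=n(n+2)\cdots(n+2j-2)$. We will use the identity
\begin{equation}\label{nb}
\sum_{k\ge0}N(N+2)\cdots(N+2k-2)\,\frac{x^k}{k!}=(1-2x)^{-N/2},\qquad 0\le x<1/2 .
\end{equation}

\begin{lemma}\label{l5}
Let $\|\theta\|<1$, $h\in L^2(Q_\theta)$ and $F(\vartheta)=\E_{Q_\vartheta}h$. Then $F$ equals its Taylor series at $\theta$ on the open ball of radius $(1-\|\theta\|)/\sqrt2$ around $\theta$, and
\[
\sum_{j\ge0}\frac{(1-\|\theta\|)^{2j}\,\|\nabla^jF(\theta)\|^2}{j!\,b_j}\le\|h\|^2_{Q_\theta}.
\]
\end{lemma}

\begin{proof}
Under $Q_\theta$, the vectors $(X_i,Y_i)$ are i.i.d.\ centered Gaussian with covariance matrix
\[
\Sigma_\theta=\begin{pmatrix}I_p&\theta\\\theta^T&1\end{pmatrix}\succeq(1-\|\theta\|)I_{p+1}.
\]
Put $w_i=\Sigma_\theta^{-1/2}(X_i,Y_i)$. Under $Q_{\theta+u}$ we have $w_i\sim\N(0,I+B(u))$, where $B(u)=\Sigma_\theta^{-1/2}(\Sigma_{\theta+u}-\Sigma_\theta)\Sigma_\theta^{-1/2}$. The map $B$ is linear, and the Frobenius norm satisfies $\|B(u)\|^2\le\gamma\|u\|^2$ with $\gamma=2/(1-\|\theta\|)^2$.

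Let $\gamma\|u\|^2<1$. The density of $\N(0,I+B(u))$ with respect to $\N(0,I)$ has the $L^2$ expansion
\[
\sum_{j\ge0}\frac{\langle B(u)^{\otimes j},H_{2j}\rangle}{2^jj!}=\sum_{j\ge0}\ell_j[u^{\otimes j}],\qquad\text{where}\quad \ell_j[S]=\frac{\langle B^{\otimes j}S,H_{2j}\rangle}{2^jj!}.
\]
This is checked by diagonalizing $B(u)$ and using that, in dimension one, $H_{2j}$ has mean $(2j-1)!!\,b^j$ under $\N(0,1+b)$, while the $H_k$ with odd $k$ have mean zero. The linear operator $\ell_j$ maps $(\R^p)^{\otimes j}$ into the chaos of order $2j$. Its squared operator norm is at most $\binom{2j}j(\gamma/4)^j$, which is the coefficient of $z^j$ in $(1-\gamma z)^{-1/2}$.

For the whole sample it follows that
\[
\frac{dQ_{\theta+u}}{dQ_\theta}=\sum_{j\ge0}\mathcal L_j[u^{\otimes j}],\qquad\mathcal L_j=\sum_{j_1+\dots+j_n=j}\ell_{j_1}\otimes\cdots\otimes\ell_{j_n}.
\]
The summands of $\mathcal L_j$ have mutually orthogonal ranges, all contained in the chaos of order $2j$ of $(w_1,\dots,w_n)$. Hence $\|\mathcal L_j\|^2_{\rm op}$ is at most the coefficient of $z^j$ in $(1-\gamma z)^{-n/2}$. By \eqref{nb}, this coefficient equals $b_j(1-\|\theta\|)^{-2j}/j!$.

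Let $h_{2j}$ be the projection of $h$ onto the chaos of order $2j$. Then $F(\theta+u)=\sum_j\langle\mathcal L_j^*h_{2j},u^{\otimes j}\rangle$. Thus $\nabla^jF(\theta)/j!$ is the symmetrization of $\mathcal L_j^*h_{2j}$, and
\[
\|\nabla^jF(\theta)\|^2\le j!\,b_j\,(1-\|\theta\|)^{-2j}\,\|h_{2j}\|^2_{Q_\theta}.
\]
The lemma follows from Bessel's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{th4}}\label{s:th4}

Let $F(\vartheta)=\E_{Q_\vartheta}h$ and $J=\lfloor\eta n\rfloor$. Write $F=\sum_lF_{(l)}$ for the expansion of $F$ at $0$ into homogeneous polynomials, and put $F_J=\sum_{l\le J}F_{(l)}$. By Lemma~\ref{l1} there is a polynomial $g$ with $\E_{G_{\vartheta,m}}g=F_J(\vartheta)$ for all $\vartheta$. Fix $\theta$ with $\|\theta\|\le r$, and let $[\,\cdot\,]$ be the seminorm obtained by keeping only the terms $j\le J$ in $\|\cdot\|_{\theta,m}$. Since $F_J$ has degree at most $J$,
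\begin{equation}\label{split}
\|g-c\|_{G_{\theta,m}}=[F_J-c]\le[F-c]+\sum_{l>J}[F_{(l)}].
\end{equation}
We have $(1-r)^{-2}\le e^\eta$ and $n+2J\le e^{2\eta}n$. Therefore
\begin{equation}\label{bj}
(1-r)^{-2j}\,b_j/m^j\le e^{-\eta j}\qquad\text{for all } j\le J .
\end{equation}
Lemma~\ref{l5}, applied at $\theta$ to $h-c$, now gives $[F-c]\le\|h-c\|_{Q_\theta}$. (If $h\notin L^2(Q_\theta)$, there is nothing to prove.)

It remains to bound the last sum in \eqref{split}. Write $\|\nabla^lF(0)\|^2=\alpha_l^2\,l!\,b_l$ with $\alpha_l\ge0$. By Lemma~\ref{l5} at the origin, $\sum_{l\ge1}\alpha_l^2\le\sd^2_{Q_0}(h)$. For $l=j+k$ we have $\|\nabla^jF_{(l)}(\theta)\|\le\|\nabla^lF(0)\|\,r^k/k!$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{l>J}[F_{(l)}]\Big)^2\le D\,\sd^2_{Q_0}(h),\qquad\text{where}\quad D=\sum_{j\le J}\ \sum_{k>J-j}\binom{j+k}k\frac{b_j}{m^j}\,\frac{b_{j+k}}{b_j}\,\frac{r^{2k}}{k!}.
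\]
In this sum we use \eqref{bj} and the two inequalities
\[
\binom{j+k}k\le(1+\eta/4)^j(1+4/\eta)^k,\qquad 1\le e^{\eta(j+k-\eta n)/4}.
\]
The first holds because binomial probabilities are at most one, and the second because $j+k\ge J+1$. Put $x=e^{\eta/4}(1+4/\eta)r^2$, and note that $x\le0.051\,\eta^2$. Then \eqref{nb} with $N=n+2j$ yields
\[
D\le e^{-\eta^2n/4}\sum_{j\ge0}e^{-\eta j/2}(1-2x)^{-n/2-j}.
\]
As $-\log(1-2x)\le\eta^2/8\le\eta/16$, we conclude that
\[
D\le e^{-3\eta^2n/16}\sum_{j\ge0}e^{-7\eta j/16}\le\frac3\eta\,e^{-3\eta^2n/16}\le\delta_n^2 .
\]
Together with \eqref{split}, this proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor3}}\label{s:cor3}

We take $\eta=1/2$ and first prove the upper bound in (i). Consider the test that rejects when $|Y_i|>4\kappa$ for at least $n/(4\kappa^2)$ indices $i$. If $\theta=0$, then $P(|Y_i|>4\kappa)\le1/(16\kappa^2)$. If $\|\theta\|\ge16\kappa$, the Paley--Zygmund inequality gives $P(|X_i^T\theta|\ge8\kappa)\ge9/(16\kappa^2)$, so that $P(|Y_i|>4\kappa)\ge1/(2\kappa^2)$. By Hoeffding's inequality, both errors of this test are at most $e^{-n/(15\kappa^4)}$. This settles the case $\psi(n)\ge1$ for $A\ge16\kappa$.

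Let $\psi(n)<1$. The origin and the alternatives with $\|\theta\|\le16\kappa$ form a $16\kappa$-localized set. Put $\Lambda=\Lambda(16\kappa,1/2)$ and $m=n/\Lambda$. Thresholding the estimator from (a) at $A\lambda/2$ shows that $\mathcal E_\seq(m)\le C\Lambda/A^2$. By Corollary~\ref{cor1}, some regression test has risk at most $C\Lambda/A^2$ on this set. We reject when either of the two tests rejects. The resulting risk is at most $C\Lambda/A^2+2e^{-n/(15\kappa^4)}$.

For the lower bound in (i), keep only the alternatives with $\|\theta\|=A\lambda$. If $A\le1/30$, they form with the origin an $r$-localized set with $r\le\eta^{3/2}/10$. By (b), $\mathcal E_\seq(e^2n)\ge1-\e^2/16$ for $A$ small enough. Corollary~\ref{cor2} gives $\mathcal E_{s,A\lambda}\ge1-\delta_n-\e/2\ge1-\e$ for $n\ge n_\e$.

Finally, under the condition in (ii) we have $\psi(n)\le C$. Theorem~\ref{th2} applied to the estimator from (a), followed by Markov's inequality, gives $P(|\hat N-\|\theta\||>A\lambda)\le C/A^2+e^{-c_0n}$.\qed

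\end{document}
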